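# The ∞-category of ∞-categories in modality-free simplicial type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gratzer, Weinberger and Buchholtz recently constructed the directed univalent category of categories in an extension of simplicial type theory by three modalities, cubical types and a right adjoint to the path functor. We show that the construction needs none of this apparatus. In ordinary homotopy type theory with a directed interval, an explicit predicate cuts out a subtype $\mathsf{Cat}$ of the universe. In simplicial objects of any ∞-topos, this subtype is the base of the universal cocartesian family. From four axioms on the interval, none of which changes the rules of type theory, we prove that $\mathsf{Cat}$ is a category and that it satisfies directed univalence and straightening–unstraightening. Unlike their modal counterparts, these theorems apply to arbitrary terms and not only to global ones. The groupoid core of a category becomes a definable type, and the fact that fully faithful and essentially surjective functors are invertible becomes a theorem.

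## 1 Introduction

Homotopy type theory (HoTT) is useful for homotopy theory largely because of its univalent universes [UFP13]. Simplicial type theory (STT) aims to do the same for $(\infty,1)$-categories, which we simply call categories. It adds a directed interval $\mathbb I$ to HoTT and recognizes categories as the types satisfying the Segal and Rezk conditions [RS17]. The universe $\mathcal U$ is not a category, so the object that should play its role, the category of categories, has to be constructed.

Gratzer, Weinberger and Buchholtz [GWB26] carried out this construction, building on [LOPS18, WL20, GWB24]. They had to enlarge the theory considerably. Their type theory has modal judgments, including a modality $\flat$ which singles out global elements. It also postulates a right adjoint to $\mathbb I\to(-)$. No such adjoint exists in simplicial spaces, so the intended model is changed to cubical spaces. Their directed univalence theorem is stated only for global elements of $\mathsf{Cat}$.

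The usual justification for such extensions is the no-go theorem of Licata, Orton, Pitts and Spitters [LOPS18], which forbids a universe from classifying fibrations in every context. This leaves a basic question open:

> *Can the category of categories be defined, and its properties proved, in homotopy type theory with an interval?*

We answer this question affirmatively. Our only additions to HoTT are an interval and propositions about it.

### 1.1 Directed univalence and Cat

The difficulty is that being cocartesian is a property of a family, whereas a subtype of $\mathcal U$ is given by a property of a single type. That property must say that the type is cocartesian *over its own context*. We use the interval to examine the context.

Semantically, a type $X$ is a family over a simplex. An element $t:\mathbb I$ cuts this simplex into an initial face $t=0$ and a final face $t=1$. The type $(t=0)\to X$ records the sections of $X$ over the initial face. Taking the join with the proposition $t=1$ discards the simplices lying in the final face and keeps all others. So consider the statement

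$$\text{for all } t,\text{ the map } X\to\big((t=0)\to X\big)\text{ is an equivalence after joining with } t=1 .$$

It says that $X$ is a left fibration over its context. We call such types *spaces*. A similar formula defines *inner* types, which are inner fibrations over their context.

Cocartesian lifts require a further idea. We call $a:A$ a *point* if $\hom(a,b)$ is a space for every $b:A$. Semantically, points are cocartesian sections. We define $\mathsf{Cat}$ to consist of the inner Rezk types whose points form a space and whose elements are points at every vertex of the context. We write $\mathsf{Fun}(A,B)$ for the type of functions that preserve points.

**Theorems 5.5, 5.7 and 5.8 (Directed univalence).** *The type $\mathsf{Cat}$ is a category and its tautological family is cocartesian. For all $A,B:\mathsf{Cat}$, transport is an equivalence $\hom_{\mathsf{Cat}}(A,B)\simeq\mathsf{Fun}(A,B)$ which respects identities and composition.*

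**Corollary 6.2 (Straightening–unstraightening).** *For every $C:\mathsf{Cat}$,*
$$(C\to\mathsf{Cat})\;\simeq\;\sum_{E:\mathsf{Cat}}\ \sum_{\pi:\mathsf{Fun}(E,C)}\mathsf{isCocart}(\pi).$$

Both statements hold in any context. The second does not conflict with the no-go theorem, because $E$ is required to lie in $\mathsf{Cat}$. For closed categories this requirement is automatically satisfied in the intended models, and we recover the universal property of [GWB26].

**Proposition 7.1 and Theorem 7.4.** *Our axioms hold in simplicial objects of every ∞-topos. There, a small family is classified by a map to $\mathsf{Cat}$ if and only if it is cocartesian.*

### 1.2 Contributions and outline

The straightening theorem itself is known [Lur09, Mar22, GWB26]. What is new is that the universal cocartesian family is definable without modal judgments, and that its theory can be developed in the same language.

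- We define $\mathsf{Cat}$ and the groupoid core using only the usual type formers and pushouts.
- We prove that fully faithful and essentially surjective functors between elements of $\mathsf{Cat}$ are invertible. In [GWB26] this rests on a modal axiom.
- We prove directed univalence and straightening for arbitrary elements of $\mathsf{Cat}$.
- We show that all of this holds in simplicial objects of any ∞-topos, without passing through cubes.

Section 2 gives the axioms, and Section 3 studies spaces and inner types. Section 4 defines $\mathsf{Cat}$, Section 5 proves that it is a directed univalent category, and Section 6 proves straightening. Section 7 treats the semantics, and Section 8 gives examples. Sections 2–6 and 8 take place entirely inside type theory.

## 2 Simplicial type theory

### 2.1 First steps

We work in HoTT with univalent universes, natural numbers and pushouts. Propositional computation rules suffice. Sequential colimits and propositional truncation can be built from these [Rij17]. We fix a universe $\mathcal U$. The letters $P,Q$ denote propositions in $\mathcal U$, and $X^Q$ denotes $Q\to X$.

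**Axiom 1.** There is a totally ordered set $\mathbb I:\mathcal U$ with least element $0$ and greatest element $1$, and $0\neq1$.

We write $\sqcup$ and $\sqcap$ for maximum and minimum, and $[q,p]$ for $\{j\mid q\le j\le p\}$. We put
$$\partial t:=(t=0)\vee(t=1),\qquad \Delta^2:=\{(p,q)\mid q\le p\},\qquad \Lambda(p,q):=(p=1)\vee(q=0).$$
The edges $01$, $12$ and $02$ of $\Delta^2$ are given by $q=0$, $p=1$ and $p=q$. The horn $\Lambda^2_1$ is the union of the first two, and $\Lambda^2_0$ is the union of the first and the last. A union of two subtypes is the pushout over their intersection.

The type $\hom_A(a,b)$ consists of maps $\mathbb I\to A$ with endpoints $a$ and $b$. We put $a/A:=\sum_b\hom(a,b)$ and $A/b:=\sum_a\hom(a,b)$. For $\gamma:A^{\mathbb I}$, let $\mathsf{isConst}(\gamma)$ be the fiber of the constant map $A\to A^{\mathbb I}$ over $\gamma$. This type is equivalent to $\gamma=\mathsf{id}$ computed in $\gamma0/A$, and also to $\gamma=\mathsf{id}$ computed in $A/\gamma1$.

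A type $A$ is *Segal* if $A^{\Delta^2}\to A^{\Lambda^2_1}$ is an equivalence. It is *Rezk* if it is null for the walking isomorphism. For Segal types this means that identifications are the same as isomorphisms [BW23, §4.2]. A *category* is a Segal and Rezk type. Rezk types include all propositions and are closed under $\Sigma$, $\Pi$ and identity types.

### 2.2 Recollections on cocartesian families

For $A:\mathbb I\to\mathcal U$, let $\hom^A(a,b)$ be the type of sections with endpoints $a$ and $b$. For $A:X\to\mathcal U$ and an arrow $u$ of $X$, we write $\hom^A_u$ for $\hom^{A\circ u}$.

A family $A:X\to\mathcal U$ is *inner* if, over every triangle in $X$, sections over $\Lambda^2_1$ extend uniquely to $\Delta^2$. A section $\gamma$ over $u$ is *cocartesian* if, over every triangle with first edge $u$, each section over $\Lambda^2_0$ with first edge $\gamma$ extends uniquely to $\Delta^2$. The family is *cocartesian* if it is inner, its fibers are Rezk, and every arrow $u$ has a cocartesian lift starting at each $a:A(u0)$. This is the definition used in [GWB26].

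We use the following facts from [BW23]; see also [GWB26, §3.1]. Cocartesian lifts are unique, so being cocartesian is a proposition. If $u_!a$ denotes the target of the lift, then $\mathsf{id}_!a=a$ and $\hom_{A(u1)}(u_!a,b)\simeq\hom^A_u(a,b)$.

### 2.3 Reasoning off a proposition

The join $P*X$ is the pushout of $P\leftarrow P\times X\to X$. We say that $X$ is *contractible off $P$* if $P*X$ is contractible. A map $f$ is an *equivalence off $P$* if $P*f$ is an equivalence.

The operation $P*(-)$ is the closed modality of [RSS20]. Despite the name, it is an ordinary type former. It is left exact, and its modal types are the $X$ satisfying $P\to\mathsf{isContr}(X)$. The next lemma collects standard consequences [RSS20, §§1 and 3].

**Lemma 2.1.**
1. *A map is an equivalence off $P$ if and only if its fibers are contractible off $P$. Such maps satisfy 3-for-2, are stable under pullback, and induce equivalences off $P$ on identity types.*
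2. *If $P\to P'$, then a type that is contractible off $P$ is contractible off $P'$.*
3. *(Fracture.) If $X$ is contractible off $P$ and $P\to\mathsf{isContr}(X)$, then $X$ is contractible. The same holds for maps and equivalences.*

### 2.4 The axioms

A *face* is a proposition $\varphi(q,p):=(q=0)\wedge(p=1)$ with $q\le p$. In particular, $t=0$ and $t=1$ are faces.

**Axiom 2 (Duality).** For $q\le p$, the constant map $[q,p]\to\mathbb I^{\varphi(q,p)}$ is an equivalence. Evaluation at $0$ and $1$ identifies $\mathbb I^{\mathbb I}$ with $\{(i,j)\mid i\le j\}$.

**Axiom 3 (Faces).** Dependent products over a face preserve pushouts and sequential colimits.

**Axiom 4 (Endpoints).** Let $q\le p$ and $X:[q,p]\to\mathcal U$. If each $X(j)$ is contractible off $P\vee(j=q)\vee(j=p)$, then $\prod_jX(j)$ is contractible off $P\vee(q=p)$.

Axiom 2 consists of two instances of the duality axiom assumed in [GWB26], which goes back to Kock and Blechschmidt. Axioms 3 and 4 replace the right adjoint to $\mathbb I\to(-)$. That adjoint forces $\mathbb I\to(-)$ to preserve all colimits, while these axioms ask only for preservation properties that hold in simplicial spaces.

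We will often use the following consequence of Axiom 2:

$$\text{if } i\le q\le p \text{ and } (i=0)\to(q=p),\text{ then } q=p. \tag{D}$$

The next definition expresses that a proposition holds at the vertices of the context, or that it can be checked on vertices or on edges.

**Definition 2.2.** Let $\Diamond P$ be the proposition that there exist $n$ and $t_1,\dots,t_n:\mathbb I$ with $\partial t_1\wedge\dots\wedge\partial t_n\to P$.

A proposition $Q$ is *stable* if $(\partial t\to Q)\to Q$ for all $t$. It is *edge-stable* if $\big(\Lambda(p,q)\vee(p=q)\to Q\big)\to Q$ for all $q\le p$.

The operator $\Diamond$ is monotone, and concatenating lists shows that it preserves binary conjunctions. Stable and edge-stable propositions are closed under arbitrary products.

**Lemma 2.3.**
1. *If $Q$ is stable, then $\Diamond Q\to Q$.*
2. *Let $Q$ be edge-stable and assume $\Diamond P$. If $(\partial t\to P)\to Q$ for all $t$, then $Q$.*

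*Proof.* Both parts are inductions on the length of the list $t_1,\dots,t_n$. In (1), the induction hypothesis gives $\partial t_1\to Q$, and stability gives $Q$.

In (2), the cases $n\le1$ follow from the assumption. If $n\ge2$, we may suppose that $t_2\le t_1$. By edge-stability we may further suppose that $t_1=1$, $t_2=0$ or $t_1=t_2$. In each case one of $t_1,t_2$ can be deleted from the list. ∎

**Lemma 2.4.** *Let $\varphi$ be a face, and let $u$ range over $\varphi$.*
1. *If each $X(u)$ is contractible off $P$, then $\prod_uX(u)$ is contractible off $\varphi\to P$.*
2. *$\prod_u\|X(u)\|$ implies $\|\prod_uX(u)\|$.*
3. *$\prod_u\Diamond P(u)$ implies $\Diamond\prod_uP(u)$.*

*Proof.* By Axiom 3, $\prod_u$ preserves joins. This proves (1). It also proves (2), since $\|X\|$ is the sequential colimit of the join powers of $X$ [Rij17].

For (3), note that $\Diamond P$ is the sequential colimit over $n$ of the propositions stating that a list of length $n$ exists. By Axiom 3, a single $n$ works for all $u$. By (2), there merely exists a suitable list $\varphi\to\mathbb I^n$. By Axiom 2, this list extends to an element of $\mathbb I^n$, which witnesses $\Diamond\prod_uP(u)$. ∎

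## 3 Spaces and inner types

**Definition 3.1.** A type $X$ is *determined on $Q$ off $P$* if the constant map $X\to X^Q$ is an equivalence off $P$.

- $X$ is a *space* if it is determined on $t=0$ off $t=1$, for all $t:\mathbb I$.
- $X$ is *inner* if it is determined on $\Lambda(p,q)$ off $p=q$, for all $q\le p$.

### 3.1 Closure properties

**Lemma 3.2.** *Spaces and inner types are each closed under $\mathbf 1$, $\Sigma$ and identity types, hence under pullbacks and fibers. They are also closed under dependent products over $\mathbb I$ and over a face $i=0$. Stable propositions are inner.*

*Proof.* First fix $Q$ and $P$, and consider the types determined on $Q$ off $P$. The case of $\mathbf 1$ is trivial, and that of identity types is part of Lemma 2.1(1).

For sums, factor the constant map as
$$\textstyle\sum_xY(x)\to\sum_xY(x)^Q\to\big(\sum_xY(x)\big)^Q .$$
The first map has the same fibers as the maps $Y(x)\to Y(x)^Q$. The second is a pullback of $X\to X^Q$.

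The fibers of the constant map of a product are products of fibers for the factors. For products over $\mathbb I$, the claim therefore follows from Axiom 4 and $0\ne1$.

Next consider a product over $i=0$ of inner types, and let $q\le p$. If $q\le i$, then $i=0$ implies $\Lambda(p,q)$, so all the factors of each fiber are contractible. If $i\le q$, Lemma 2.4(1) shows that the fibers are contractible off $(i=0)\to(p=q)$. By (D), this proposition implies $p=q$. For spaces the argument is the same, comparing $i$ with $t$.

Finally, $\partial p$ implies $\Lambda(p,q)$. Hence $Q\to Q^{\Lambda(p,q)}$ is an equivalence when $Q$ is stable. ∎

**Lemma 3.3.** *If $X$ is inner, then $\mathsf{isContr}(X)$ is edge-stable. If $X$ is a space, then $\mathsf{isContr}(X)$ and $\|X\|$ are stable.*

*Proof.* Suppose that $X$ is determined on $Q$ off $P$ and that $Q\vee P\to\mathsf{isContr}(X)$. Then $X^Q$ is contractible, so $X$ is contractible off $P$. By fracture, $X$ is contractible. This proves both claims about $\mathsf{isContr}$.

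Now let $X$ be a space with $\partial t\to\|X\|$. By Lemma 2.4(2) we may choose an element of $X^{t=0}$. Its fiber $F$ in $X$ is contractible off $t=1$, so $(t=1)*F$ is inhabited. Both $t=1$ and $F$ imply $\|X\|$, and hence so does their join. ∎

In particular, a proposition which is a space is stable.

**Lemma 3.4.** *Let $g:T\to Z$ be surjective. If $T$ and the fibers of $g$ are spaces, then $Z$ is a space.*

*Proof.* Fix $t$, put $Q:=(t=0)$, and let $z:Z^Q$. We must show that the fiber of $Z\to Z^Q$ over $z$ is contractible off $t=1$. By Lemma 2.4(2) we may assume that $z=g\circ x$ for some $x:T^Q$.

Consider the factorization $T\to Z\times_{Z^Q}T^Q\to T^Q$. The first map is the sum over $Z$ of the constant maps of the fibers of $g$, so it is an equivalence off $t=1$. So is the composite, and therefore so is the second map. The fiber of the second map over $x$ is the fiber in question. ∎

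### 3.2 Families of spaces and of inner types

Axiom 4 converts conditions on the individual types of a family into lifting properties of the family.

**Lemma 3.5.**
1. *If $X:\mathbb I\to\mathcal U$ is a family of spaces, then evaluation $\prod_jX(j)\to X(0)$ is an equivalence.*
2. *Let $X:\Delta^2\to\mathcal U$ be a family of inner types. For each $p$, the map*
$$\prod_{q:[0,p]}X(p,q)\to\prod_{q:[0,p]}X(p,q)^{\Lambda(p,q)}$$
*is an equivalence. For each $q$, the same holds for the products over $p:[q,1]$.*

*In particular, every family of inner types is an inner family, and inner types are Segal.*

*Proof.* The map in (1) is the product of the maps $X(j)\to X(j)^{j=0}$. These are equivalences off $j=1$, so Axiom 4 applies to the fibers.

In (2), the factor indexed by $q$ is an equivalence off $q=p$. By Axiom 4, the product is an equivalence off $p=0$. If $p=0$, then $\Lambda(p,q)$ holds and every factor is an equivalence. We conclude by fracture. The statement for fixed $q$ is symmetric.

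The last claim follows by taking the product over the remaining variable. ∎

For the constant family at an inner type $A$, part (2) says that restriction gives equivalences
$$A^{[0,t]}\simeq\sum_{a:A}(a/A)^{t=1},\qquad A^{[t,1]}\simeq\sum_{a:A}(A/a)^{t=0}. \tag{1}$$
These are the *based Segal* condition of Pugh and Sterling [PS25] and its dual.

Define $W_t(A):=\sum_{\gamma:A^{\mathbb I}}\mathsf{isConst}(\gamma)^{t=0}$.

**Lemma 3.6.** *If $A$ is inner, then $\gamma\mapsto(\gamma0,\lambda\_.\,\gamma)$ is an equivalence $W_t(A)\to\sum_{a:A}(a/A)^{t=1}$.*

*Proof.* The interval is the union of $[0,t]$ and $[t,1]$, which meet in $t$. When $t=0$, the second is all of $\mathbb I$. Hence $W_t(A)$ is the pullback $A^{[0,t]}\times_AV$ along evaluation at $t$, where
$$V:=\sum_{\gamma:A^{[t,1]}}\mathsf{isConst}(\gamma)^{t=0}.$$

By the second equivalence in (1), $V\simeq\sum_{a:A}\big(\sum_{z:A/a}z=\mathsf{id}_a\big)^{t=0}$. So evaluation at $1$ is an equivalence $V\to A$. The inclusion $A\to V$ of constant maps is a section of both evaluation at $1$ and evaluation at $t$. Hence evaluation at $t$ is also an equivalence, and $W_t(A)\simeq A^{[0,t]}$. Now apply the first equivalence in (1). ∎

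## 4 The universe of categories

### 4.1 The definition of Cat

**Definition 4.1.** An element $a:A$ is a *point* if $\hom_A(a,b)$ is a space for all $b:A$. The *core* $A^\simeq$ is the subtype of points. We write $\mathsf{Fun}(A,B)$ for the subtype of $A\to B$ consisting of the functions that send points to points.

**Definition 4.2.**
$$\mathsf{Cat}:=\sum_{A:\mathcal U}\mathsf{isInner}(A)\times\mathsf{isRezk}(A)\times\mathsf{isSpace}(A^\simeq)\times\prod_{a:A}\Diamond\,\mathsf{isPoint}(a).$$

All four conditions are propositions, so $\mathsf{Cat}$ is a subtype of $\mathcal U$. Its elements are categories by Lemma 3.5. To recognize them, it is enough to exhibit sufficiently many points.

**Lemma 4.3 (Recognition).** *Let $A$ be inner and Rezk, let $T$ be a space, and let $g:T\to A$ take values in points. Suppose that $\Diamond\|\mathsf{fib}_g(a)\|$ for all $a:A$. Then $A$ lies in $\mathsf{Cat}$, and $A^\simeq$ is the image of $g$.*

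*Proof.* If $a$ and $b$ are points, then $a=b$ is equivalent to the type of isomorphisms from $a$ to $b$. That type is built by $\Sigma$ and identity types from hom-types with source $a$ or $b$, so it is a space.

It follows that $\mathsf{fib}_g(a)$ is a space for every point $a$. Its truncation is stable by Lemma 3.3, and so it holds by Lemma 2.3(1). Thus $g:T\to A^\simeq$ is a surjection whose fibers are spaces, and $A^\simeq$ is a space by Lemma 3.4. The remaining condition holds because $\Diamond$ is monotone. ∎

**Lemma 4.4.**
1. *Let $A,B,C:\mathsf{Cat}$, and let $A\to C\leftarrow B$ preserve points. Then $A\times_CB$ lies in $\mathsf{Cat}$, with core $A^\simeq\times_{C^\simeq}B^\simeq$.*
2. *If $A:\mathsf{Cat}$ and $i:\mathbb I$, then $A^{i=0}$ lies in $\mathsf{Cat}$, with core $(A^\simeq)^{i=0}$.*

*Proof.* Both types are inner and Rezk. Apply Lemma 4.3 to the inclusion of the proposed core, which is a space by Lemma 3.2. Its elements are points, because hom-types commute with pullbacks and products. The hypothesis involving $\Diamond$ holds in (1) since $\Diamond$ preserves conjunctions, and in (2) by Lemma 2.4(3). ∎

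### 4.2 Detecting equivalences

The next lemma describes elements lying over an edge of the context. Semantically, it factors such an element into a cocartesian arrow followed by a vertical one. Let $W^\circ_t(A)$ be the subtype of $W_t(A)$ on the arrows whose source is a point.

**Lemma 4.5.** *For $A:\mathsf{Cat}$ and $t:\mathbb I$, consider the span*
$$\sum_{c:A^\simeq}(c/A)^{t=1}\ \longleftarrow\ W^\circ_t(A)\ \longrightarrow\ \sum_{a:A}\mathsf{isPoint}(a)^{t=0},$$
*whose left leg is the map of Lemma 3.6 and whose right leg takes the target of an arrow. The left leg is an equivalence, and the right leg is an equivalence off $t=1$.*

*Proof.* The first claim is Lemma 3.6 restricted to points. The right leg is well defined because the arrow is constant when $t=0$.

Fix an element $a$ of the codomain and put $Z:=\sum_{c:A^\simeq}\hom(c,a)$. This is a space. It is also a subtype of $A/a$, and it contains $\mathsf{id}_a$ when $t=0$. The fiber of the right leg over $a$ is $\sum_{z:Z}(z=\mathsf{id}_a)^{t=0}$. This is a fiber of $Z\to Z^{t=0}$, so it is contractible off $t=1$. ∎

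**Theorem 4.6.** *Let $A,B:\mathsf{Cat}$ and $f:\mathsf{Fun}(A,B)$. Then $f$ is an equivalence if and only if $A^\simeq\to B^\simeq$ is an equivalence and $\hom(a,a')\to\hom(fa,fa')$ is an equivalence for all points $a,a'$.*

*Proof.* The conditions are clearly necessary. Assume that they hold. For $t:\mathbb I$, put
$$A_t:=\sum_{a:A}\mathsf{isPoint}(a)^{\partial t}.$$

We first show that $f$ restricts to an equivalence $A_t\to B_t$. Restrict the span of Lemma 4.5 to those arrows whose target is a point if $t=1$. Its right-hand term becomes $A_t$, and its left-hand term becomes
$$\sum_{c:A^\simeq}\Big(\sum_{b:A^\simeq}\hom(c,b)\Big)^{t=1}.$$
The left leg is still an equivalence, and the right leg is still an equivalence off $t=1$. The map $f$ induces a map from this span to the corresponding span for $B$, and by assumption it is an equivalence on the left-hand terms. By 3-for-2, $A_t\to B_t$ is an equivalence off $t=1$. If $t=1$, this map is $A^\simeq\to B^\simeq$. By fracture, it is an equivalence.

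Next let $a,a':A$ be arbitrary. The map $\mathsf{ap}_f:(a=a')\to(fa=fa')$ has inner fibers, so its invertibility is edge-stable by Lemma 3.3. We also know $\Diamond(\mathsf{isPoint}(a)\wedge\mathsf{isPoint}(a'))$. By Lemma 2.3(2), we may therefore assume that $a$ and $a'$ both lie in $A_t$ for some $t$. Since $A_t$ and $B_t$ are subtypes of $A$ and $B$, the previous paragraph shows that $\mathsf{ap}_f$ is an equivalence. So $f$ is an embedding.

Finally, let $b:B$. The contractibility of $\mathsf{fib}_f(b)$ is edge-stable, so we may assume in the same way that $b$ lies in some $B_t$. Then the fiber is an inhabited proposition. ∎

By the Rezk condition, a map that is fully faithful on points is an embedding on cores. So the first condition may be weakened to surjectivity on cores.

**Corollary 4.7.** *For $A,B:\mathsf{Cat}$ and $f:\mathsf{Fun}(A,B)$, the proposition $\mathsf{isEquiv}(f)$ is stable.*

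*Proof.* By Theorem 4.6, it is a product of propositions $\mathsf{isContr}(F)$, where $F$ is a fiber of a map between spaces. Apply Lemma 3.3. ∎

## 5 The category of categories

### 5.1 Transport

Fix $A:\mathbb I\to\mathsf{Cat}$. Write $\Pi A:=\prod_jA(j)$ and $K:=\prod_jA(j)^\simeq$. The subtype $K\subseteq\Pi A$ is a space, and evaluation $K\to A(0)^\simeq$ is an equivalence by Lemma 3.5(1). So points can be transported along $\mathbb I$. We must extend this transport to all elements.

**Lemma 5.1.**
1. *If $a$ is a point of $A(0)$, then $\hom^A(a,b)$ is a space for all $b:A(1)$.*
2. *The type $\Pi A$ lies in $\mathsf{Cat}$. Its points are the sections whose two endpoints are points.*

*Proof.* (1) Apply Lemma 4.5 to $A(j)$ with $t=j$, and take the product over $j$. By Axiom 4, the right leg becomes an equivalence. We obtain
$$\sum_{c:K}c(1)/A(1)\ \simeq\ \prod_jW^\circ_j(A(j))\ \simeq\ \sum_{\gamma:\Pi A}\mathsf{isPoint}(\gamma0).$$
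Both outer types map to $A(0)^\simeq\times A(1)$. The equivalence commutes with these maps, because the arrow in $W^\circ_0(A(0))$ comes with a proof that it is constant. Taking fibers gives $\hom^A(a,b)\simeq\hom_{A(1)}(c(1),b)$, where $c$ is the element of $K$ starting at $a$. The latter type is a space.

(2) The type $\Pi A$ is inner and Rezk. By (1), the sections whose endpoints are points form a space $T$. Every section satisfies $\Diamond(\gamma\in T)$.

Let $\gamma:T$ and $\delta:\Pi A$. An arrow from $\gamma$ to $\delta$ is a section over the square $\mathbb I\times\mathbb I$. Cut the square along its diagonal and apply innerness to both triangles. This gives
$$\hom(\gamma,\delta)\ \simeq\ \hom(\gamma0,\delta0)\times_{\hom^A(\gamma0,\delta1)}\hom(\gamma1,\delta1),$$
which is a pullback of spaces. So the elements of $T$ are points, and Lemma 4.3 applies. ∎

**Definition 5.2.** A section $\gamma:\Pi A$ is *transporting* if the following implication holds: if $\gamma0$ and $\gamma1$ are points, then $\gamma j$ is a point for all $j$.

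**Proposition 5.3.** *Being transporting is a stable proposition. Every $a:A(0)$ is the source of a unique transporting section. Taking its target defines a map $A_!:\mathsf{Fun}(A(0),A(1))$.*

*Proof.* To prove stability we may assume that $\gamma0$ and $\gamma1$ are points. The proposition $\gamma\in K$ is then a fiber of the map of spaces $K\to(\Pi A)^\simeq$, so it is stable.

Let $G\subseteq\Pi A$ be the subtype of transporting sections. It is inner by Lemma 3.2, and it is Rezk. By stability, an arrow of $\Pi A$ whose endpoints lie in $G$ lies entirely in $G$. Hence $G$ has the same hom-types as $\Pi A$, and the elements of $K$ are points of $G$. Every $\gamma:G$ satisfies $\Diamond(\gamma\in K)$. By Lemma 4.3, $G$ lies in $\mathsf{Cat}$ and has core $K$.

Evaluation at $0$ therefore gives an element of $\mathsf{Fun}(G,A(0))$ which is an equivalence on cores. For $c,c':K$, its action on hom-types is
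$$\textstyle\prod_j\hom(c\,j,c'j)\to\hom(c\,0,c'0),$$
which is an equivalence by Lemma 3.5(1). By Theorem 4.6, $G\to A(0)$ is an equivalence. The transporting section starting at a point lies in $K$, so $A_!$ preserves points. ∎

In a constant family, constant sections are transporting, so transport is the identity.

### 5.2 Classifying families over $\mathbb I$ and $\Delta^2$

We use the directed gluing type of [WL20, GWB24, GWB26]. For $A,B:\mathsf{Cat}$ and $f:\mathsf{Fun}(A,B)$, put
$$\mathsf{Gl}(f)(i):=\sum_{b:B}\mathsf{fib}_f(b)^{i=0}\ \simeq\ B\times_{B^{i=0}}A^{i=0}.$$
We write its elements as pairs and omit the connecting identification. By Lemma 4.4, $\mathsf{Gl}(f)(i)$ lies in $\mathsf{Cat}$, and an element is a point exactly when both of its components are. The projections give equivalences $\mathsf{Gl}(f)(0)\simeq A$ and $\mathsf{Gl}(f)(1)\simeq B$.

**Lemma 5.4.**
1. *Under these equivalences, $\mathsf{Gl}(f)_!=f$.*
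2. *For $A:\mathbb I\to\mathsf{Cat}$, there are equivalences $\theta_i:A(i)\simeq\mathsf{Gl}(A_!)(i)$ for all $i$.*

*Proof.* (1) For $a:A$, the section $i\mapsto(fa,\lambda\_.\,a)$ runs from $a$ to $fa$. If $a$ is a point, then all its values are points. So it is transporting.

(2) Let $f_i:A(i)\to A(1)$ be transport in the family $j\mapsto A(i\sqcup j)$. Then $f_0=A_!$ and $f_1=\mathsf{id}$. We may therefore define $\theta_i(a):=(f_i\,a,\lambda\_.\,a)$, and this map preserves points. Under the equivalences above, $\theta_0$ and $\theta_1$ are identities. Thus $\partial i\to\mathsf{isEquiv}(\theta_i)$, and Corollary 4.7 shows that $\theta_i$ is an equivalence. ∎

**Theorem 5.5 (Directed univalence).** *For all $A,B:\mathsf{Cat}$, transport is an equivalence $\hom_{\mathsf{Cat}}(A,B)\to\mathsf{Fun}(A,B)$.*

*Proof.* Transport defines a map
$$(\mathbb I\to\mathsf{Cat})\to\sum_{A,B:\mathsf{Cat}}\mathsf{Fun}(A,B)$$
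over $\mathsf{Cat}\times\mathsf{Cat}$. By Lemma 5.4 and univalence, $\mathsf{Gl}$ is inverse to it. Now take fibers. ∎

For families over $\Delta^2$ we iterate the gluing construction, as in [GWB26].

**Lemma 5.6.** *Transport along the edges $01$ and $12$ gives an equivalence*
$$(\Delta^2\to\mathsf{Cat})\ \to\sum_{A_0,A_1,A_2:\mathsf{Cat}}\mathsf{Fun}(A_0,A_1)\times\mathsf{Fun}(A_1,A_2).$$
*Transport along the edge $02$ is the composite of these two transports.*

*Proof.* Given $f$ and $g$, let $\mathsf{pr}_p:\mathsf{Gl}(f)(p)\to A_1$ be the projection, and put
$$\mathsf{Gl}^2(f,g)(p,q):=\mathsf{Gl}(g\circ\mathsf{pr}_p)(q).$$
This is a family in $\mathsf{Cat}$ whose values at the three vertices are $A_0$, $A_1$ and $A_2$.

For $x:A_0$, consider the section
$$s_x(p,q):=\big(gfx,\ \lambda\_.\,(fx,\lambda\_.\,x)\big).$$
Its values are points whenever $x$ is, so its restrictions to the edges $01$ and $02$ are transporting. The transports along these edges are therefore $f$ and $g\circ f$. Similarly, for $y:A_1$ the section $q\mapsto(gy,\lambda\_.\,y)$ shows that transport along $12$ is $g$. So $\mathsf{Gl}^2$ is a section of the map in the statement.

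Conversely, let $A:\Delta^2\to\mathsf{Cat}$ have transports $f$ and $g$. We define a map $A(p,q)\to\mathsf{Gl}^2(f,g)(p,q)$ with the following two components.

- The first is the composite $A(p,q)\to A(1,q)\to A(1,1)$ of the transports along $j\mapsto(p\sqcup j,q)$ and $j\mapsto(1,q\sqcup j)$.
- The second, defined when $q=0$, is the map $\theta_p:A(p,0)\to\mathsf{Gl}(f)(p)$ of Lemma 5.4.

When $q=0$, the first component equals $g\circ\mathsf{pr}_p\circ\theta_p$ by construction, so the two are compatible. The resulting map preserves points, and it is an equivalence at each of the three vertices. It is therefore an equivalence under the hypothesis $\partial p\wedge\partial q$. By Corollary 4.7, it is an equivalence for all $(p,q)$. So $\mathsf{Gl}^2$ is also a retraction. ∎

### 5.3 Cat is Segal and Rezk

**Theorem 5.7.** *The type $\mathsf{Cat}$ is a category. Directed univalence sends identities to identity functions and composites to composite functions.*

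*Proof.* By Theorem 5.5, the type $\Lambda^2_1\to\mathsf{Cat}$ is equivalent to the codomain of the map in Lemma 5.6, compatibly with restriction from $\Delta^2$. So $\mathsf{Cat}$ is Segal. The same lemma identifies composites, and we have already identified identities.

An isomorphism from $A$ to $B$ in $\mathsf{Cat}$ is therefore an element of $\mathsf{Fun}(A,B)$ with left and right inverses in $\mathsf{Fun}(B,A)$. Equivalences and their inverses preserve points, so this is the same as an equivalence $A\simeq B$. Since $\mathsf{Cat}$ is a subtype of a univalent universe, it is Rezk. ∎

**Theorem 5.8.** *For any type $X$, every family $A:X\to\mathsf{Cat}$ is cocartesian. Its cocartesian arrows are the transporting sections.*

*Proof.* The family is inner by Lemma 3.5, and its fibers are Rezk. By Proposition 5.3 and the uniqueness of cocartesian lifts, it suffices to show that transporting sections are cocartesian.

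After restricting to a triangle in $X$, we may assume that $A=\mathsf{Gl}^2(f,g)$, and that the section is the restriction of some $s_x$ to the edge $01$. The fibers of the projection $A(p,q)\to A_2$ are products over $q=0$. The edge $q=0$ lies in $\Lambda^2_0$, so these fibers have the same sections over $\Delta^2$ as over $\Lambda^2_0$. Hence the fillers of a $\Lambda^2_0$-horn in $A$ correspond to the fillers of its image in $A_2$.

The first edge of this image is constant at $gfx$. If its edge $02$ is $\delta$, then its fillers are the arrows $h$ with $h\circ\mathsf{id}=\delta$. These form a contractible type, since $A_2$ is Segal. ∎

## 6 Full straightening–unstraightening

**Theorem 6.1.** *Let $C:\mathsf{Cat}$ and $A:C\to\mathcal U$, with total type $E$ and projection $\pi:E\to C$. The following are equivalent.*

1. *The family $A$ takes values in $\mathsf{Cat}$.*
2. *The type $E$ lies in $\mathsf{Cat}$, the map $\pi$ preserves points, and $A$ is cocartesian.*

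*When these conditions hold:*

- *(a) the points of $E$ are the pairs $(c,a)$ in which both $c$ and $a$ are points;*
- *(b) the points of $A(c)$ are the elements $u_!e$, where $e$ is a point of $E$ and $u:\hom_C(\pi e,c)$.*

*Proof.* Assume (1). The family is cocartesian by Theorem 5.8, and $E$ is inner and Rezk. The subtype $T:=\sum_{c:C^\simeq}A(c)^\simeq$ of $E$ is a space, and every $e:E$ satisfies $\Diamond(e\in T)$. For $(c,a):T$ we have
$$\hom_E\big((c,a),(c',a')\big)\ \simeq\sum_{u:\hom_C(c,c')}\hom^A_u(a,a').$$
This is a space by Lemma 5.1(1). Lemma 4.3 now shows that $E$ lies in $\mathsf{Cat}$ and proves (a). In particular, $\pi$ preserves points.

Assume (2), and let $c:C$ be any element. It need not be a point, so Lemma 4.4 does not apply to the fiber $A(c)$. This fiber is nevertheless inner and Rezk. Put
$$T:=\sum_{e:E^\simeq}\hom_C(\pi e,c),\qquad g:T\to A(c),\quad g(e,u):=u_!e .$$
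The type $T$ is a space because $\pi$ preserves points.

For $a':A(c)$, we have $\hom_{A(c)}(u_!e,a')\simeq\hom^A_u(e,a')$. The latter type is the fiber over $u$ of the map of spaces $\hom_E(e,(c,a'))\to\hom_C(\pi e,c)$. So $g$ takes values in points.

Finally, let $a:A(c)$. We know $\Diamond\,\mathsf{isPoint}(c,a)$. If $(c,a)$ is a point of $E$, then $a=g((c,a),\mathsf{id})$. Hence $\Diamond\|\mathsf{fib}_g(a)\|$, and Lemma 4.3 proves (1) and (b). ∎

By directed univalence, the slice $\mathsf{Cat}/C$ is equivalent to $\sum_{E:\mathsf{Cat}}\mathsf{Fun}(E,C)$. Since types carry their arrows with them, the following equivalence of types is already an equivalence of categories.

**Corollary 6.2 (Straightening–unstraightening).** *For every $C:\mathsf{Cat}$, taking total types gives an equivalence*
$$(C\to\mathsf{Cat})\ \simeq\ \sum_{E:\mathsf{Cat}}\ \sum_{\pi:\mathsf{Fun}(E,C)}\mathsf{isCocart}(\pi)$$
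*onto a subtype of $\mathsf{Cat}/C$. Natural transformations correspond to maps over $C$ that preserve points and cocartesian arrows.*

*Proof.* The equivalence $(C\to\mathcal U)\simeq\sum_{E:\mathcal U}(E\to C)$ restricts to the stated subtypes by Theorem 6.1.

By Theorem 5.5, a natural transformation from $A$ to $B$ is an element $\alpha$ of $\prod_c\mathsf{Fun}(A(c),B(c))$. Its image is the family $i\mapsto\sum_c\mathsf{Gl}(\alpha_c)(i)$. By (a), the sections $i\mapsto(c,(\alpha_c\,a,\lambda\_.\,a))$ of this family are transporting. So its transport is the total map of $\alpha$.

It remains to show that a fiberwise map $\alpha$ preserves points in every fiber exactly when its total map preserves points and cocartesian arrows. Suppose that it preserves points in every fiber. Its total map preserves points by (a). Let $\gamma$ be transporting. The claim that $\alpha\gamma$ is transporting is stable, so by Lemma 2.3(1) we may assume that the endpoints of $\gamma$ are points. Then all values of $\gamma$, and hence of $\alpha\gamma$, are points. The converse follows from (b) and the equation $\alpha(u_!e)=u_!(\alpha e)$. ∎

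## 7 The universal cocartesian family

Let $\mathcal E$ be an ∞-topos and $s\mathcal E$ the ∞-topos of its simplicial objects. We use the standard interpretation of HoTT in an ∞-topos [Shu19, LS20], and we interpret $\mathbb I$ as $\Delta^1$. An object or map is *small* if it is classified by $\mathcal U$.

To verify a proposition in a context $\Gamma$, it suffices to verify it along every map $V\times\Delta^n\to\Gamma$ with $V\in\mathcal E$. We may also pass to a cover of $V$. We can thus assume that any finitely many given elements of $\mathbb I$ come from maps of simplicial sets $\Delta^n\to\Delta^1$. After replacing $\mathcal E$ by $\mathcal E_{/V}$, we can assume that $V=1$. We make these reductions without further comment.

For a family $X$ over $\Delta^n$ and a map of simplicial sets $L\to\Delta^n$, let $X[L]\in\mathcal E$ be the object of sections over $L$. The functor $X[-]$ turns colimits into limits. As $\sigma$ ranges over the simplices $\Delta^m\to\Delta^n$, the functors $X\mapsto X[\sigma]$ are jointly conservative and preserve limits and colimits. For a family $X$ over $L$, we have $(\prod_LX)[\sigma]=X[\sigma^*L]$.

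Given $q\le p$, the vertices of $\sigma$ fall into three consecutive blocks $G_0,G_1,G_2$, on which $(p,q)$ equals $(0,0)$, $(1,0)$ and $(1,1)$. The face $\varphi(q,p)$ pulls back to the simplex spanned by $G_1$, or to the empty simplicial set if $G_1$ is empty. The proposition $p=q$ holds on $\sigma$ exactly when $G_1$ is empty. So a map is an equivalence off $p=q$ exactly when it induces an equivalence of sections over every $\sigma$ with $G_1\ne\emptyset$.

### 7.1 Soundness of the axioms

**Proposition 7.1.** *Axioms 1–4 hold in $s\mathcal E$.*

*Proof.* Axiom 1 is standard [RS17].

For Axiom 2, a monotone map $G_1\to[1]$ extends uniquely to a map $k$ on $\sigma$ with $q\le k\le p$, namely by $0$ on $G_0$ and by $1$ on $G_2$. Also, a monotone map $[m]\times[1]\to[1]$ is the same as an ordered pair of monotone maps $[m]\to[1]$.

For Axiom 3, the functor $X\mapsto(\prod_\varphi X)[\sigma]$ is either evaluation at a simplex or constant at the terminal object. In both cases it preserves pushouts and sequential colimits.

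The hypothesis of Axiom 4 is stable under pullback, so it suffices to check its conclusion on the identity simplex of $\Delta^n$. If $G_1$ is empty, there is nothing to prove. Otherwise write $G_1=\{k_0,\dots,k_1\}$. The total space $L\subseteq\Delta^n\times\Delta^1$ of $[q,p]$ is the nerve of the poset
$$\{(s,0)\mid s\le k_1\}\cup\{(s,1)\mid s\ge k_0\}.$$
Its maximal simplices are
$$\tau_k=\big((0,0)<\dots<(k,0)<(k,1)<\dots<(n,1)\big),\qquad k_0\le k\le k_1 .$$
It is obtained by gluing these in order along the simplices $\tau_k\cap\tau_{k+1}$.

Let $\rho$ be one of the simplices $\tau_k$ or $\tau_k\cap\tau_{k+1}$. It contains vertices $(s,0)$ and $(s',1)$ with $s,s'\in G_1$. So neither $j=p$ nor $j=q$ holds on $\rho$. It also surjects onto $\Delta^n$, and this surjection has a section, so $P[\rho]=P[\Delta^n]$. By hypothesis, $X[\rho]$ is therefore contractible off $P[\Delta^n]$.

The object $(\prod_jX(j))[\Delta^n]=X[L]$ is an iterated pullback of the objects $X[\rho]$. Since joining with a proposition is left exact, it too is contractible off $P[\Delta^n]$. ∎

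### 7.2 The universal property

A family over $\Gamma$ is *covariant* if, over every arrow of $\Gamma$, its sections are determined by their value at $0$.

**Lemma 7.2.** *A covariant family over an object of $s\mathcal E$ is a family of spaces.*

*Proof.* Such a family is right orthogonal to each inclusion $\Delta^k\times\{0\}\subseteq\Delta^k\times\Delta^1$. The initial face $\Delta^k\subseteq\Delta^{k+1}$ is a retract of this inclusion: send $s\le k$ to $(s,0)$ and $k+1$ to $(k,1)$, and retract by $(s,0)\mapsto s$ and $(s,1)\mapsto k+1$.

So sections over a simplex are determined by their restriction to any nonempty initial face. This is the interpretation of being a space. ∎

**Lemma 7.3.** *Every small category $C$ in $s\mathcal E$ lies in $\mathsf{Cat}$. Every map in $s\mathcal E$ between small categories preserves points.*

*Proof.* A Segal type is orthogonal to all spine inclusions [GWB26, §2.5]. So if $G_1$ is nonempty,
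$$C[\sigma]\simeq C[G_0\cup G_1]\times_{C[G_1]}C[G_1\cup G_2]=C^{\Lambda(p,q)}[\sigma].$$
Thus $C$ is inner. It is Rezk by assumption.

Let $T$ be the constant simplicial object on $C_0$, and let $g:T\to C$ be the canonical map. We have $T[\sigma]=C_0$ for all $\sigma$, so $T$ is a space. In particular, its arrows are constant. The family $\hom_C(c,-)$ is covariant because $C$ is Segal [RS17, Proposition 8.13]. Hence $(x,b)\mapsto\hom_C(gx,b)$ is covariant over $T\times C$. By Lemma 7.2, $g$ takes values in points.

Given an element $c:\Delta^n\to C$, let $t_1,\dots,t_n$ be the coordinates of $\Delta^n\subseteq\mathbb I^n$. The proposition $\partial t_1\wedge\dots\wedge\partial t_n$ is the set of vertices of $\Delta^n$, and on this set $c$ factors through $g$. So $\Diamond\|\mathsf{fib}_g(c)\|$ holds.

By Lemma 4.3, $C$ lies in $\mathsf{Cat}$ and its core is the image of $g$. The second claim follows because $g$ is natural in $C$. ∎

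**Theorem 7.4.** *Let $A$ be a small family over an object $X$ of $s\mathcal E$. Its classifying map $X\to\mathcal U$ factors through $\mathsf{Cat}$ if and only if $A$ is cocartesian.*

*Proof.* One direction is Theorem 5.8. For the other, cocartesian families are stable under pullback, so we may assume that $X=\Delta^n$. Then both $X$ and the total space of $A$ are categories. By Lemma 7.3, both lie in $\mathsf{Cat}$ and the projection preserves points. Theorem 6.1, interpreted in $s\mathcal E$, shows that $A$ takes values in $\mathsf{Cat}$. ∎

**Remark 7.5.** This is the universal property by which [GWB26] characterizes its category of categories. The two statements of directed univalence also agree. For categories $A$ and $B$ in simplicial spaces, an $n$-simplex of $\mathsf{Fun}(A,B)$ is a functor $\Delta^n\times A\to B$ whose value at each object of $A$ is a chain of isomorphisms. So $\mathsf{Fun}(A,B)$ is the groupoid core of $A\to B$, which is the type $\flat(A\to B)$ used there.

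## 8 Examples

We now return to reasoning from Axioms 1–4.

### 8.1 Spaces, cores and the interval

Let $\mathcal S$ be the subtype of $\mathcal U$ consisting of spaces.

**Lemma 8.1.** *The type $\mathcal S$ is a full subcategory of $\mathsf{Cat}$, with $\hom_{\mathcal S}(X,Y)\simeq(X\to Y)$. Its inclusion has the right adjoint $A\mapsto A^\simeq$. Spaces are closed under finite and sequential colimits.*

*Proof.* We first show that a space $X$ is inner. Let $q\le p$, and consider
$$X\to X^{\Lambda(p,q)}\to X^{q=0}.$$
The composite is an equivalence off $q=1$, and hence off $p=q$. The second map is a pullback of $X^{p=1}\to(X^{q=0})^{p=1}$. By Lemma 2.4(1), it is an equivalence off $(p=1)\to(q=1)$. That proposition implies $p=q$, by Axiom 2 for the face $p=1$. So $X$ is inner by 3-for-2.

By Lemma 3.5(1), the hom-types of $X$ are its identity types. Hence $X$ is Rezk and all its elements are points, so $X$ lies in $\mathsf{Cat}$.

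The constructions $\mathsf{Gl}$ and $\mathsf{Gl}^2$ preserve spaces by Lemma 3.2. So $\mathcal S$ is a full subcategory, and Theorem 5.5 describes its hom-types. The adjunction is the evident equivalence $\mathsf{Fun}(X,A)\simeq(X\to A^\simeq)$.

Equivalences off a proposition are closed under colimits. By Axiom 3, spaces are therefore closed under pushouts and sequential colimits. The empty type is a space because $t\ne0$ implies $t=1$, by (D). ∎

**Lemma 8.2.** *The interval lies in $\mathsf{Cat}$, and its points are $0$ and $1$.*

*Proof.* By Axiom 2, the map $\mathbb I\to\mathbb I^{\Lambda(p,q)}$ can be identified with
$$\mathbb I\to[0,p]\times_{[q,p]}[q,1],\qquad k\mapsto(k\sqcap p,\ k\sqcup q).$$
It is injective by distributivity. Consider an element $(\alpha,\beta)$ of the codomain, so that $\alpha\sqcup q=\beta\sqcap p$. If $q\le\alpha$, then $\beta$ is a preimage. If $\beta\le p$, then $\alpha$ is a preimage. If $\alpha\le q$ and $p\le\beta$, then $p=q$. So $\mathbb I$ is inner.

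Axiom 2 also gives $\hom(i,j)\simeq(i\le j)$, so $\mathbb I$ is Rezk and $0$ is a point. By (D), $(t=0)\to(j=1)$ implies $j\sqcup t=1$. This shows that $j=1$ is a space, so $1$ is a point. Since $\Diamond\partial j$ holds for all $j$, Lemma 4.3 applies to the inclusion of the two endpoints. ∎

By Lemmas 4.4 and 5.1, $\mathsf{Cat}$ consequently contains every simplex $\Delta^n$ and is closed under arrow categories.

### 8.2 The structure homomorphism principle

The following two statements appear in [GWB26] for global elements. Here they hold for all elements.

**Lemma 8.3.** *The type $\sum_{A:\mathsf{Cat}}A$ is a category, and*
$$\hom\big((A,a),(B,b)\big)\simeq\sum_{f:\mathsf{Fun}(A,B)}\hom_B(fa,b).$$

*Proof.* It is the total type of a cocartesian family over a category. By Theorem 5.5, an arrow consists of some $f$ together with a section of $\mathsf{Gl}(f)$ from $a$ to $b$. Such a section is an arrow of $B$ from $fa$ to $b$. ∎

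**Lemma 8.4.** *Let $C,A:\mathsf{Cat}$. A natural transformation between maps $C\to A$ is invertible at every element of $C$ if it is invertible at every point.*

*Proof.* In the constant family at $A$, the transporting sections are the constant arrows. By the Rezk condition, these are the invertible arrows. So invertibility is stable by Proposition 5.3. Now use $\Diamond\,\mathsf{isPoint}(c)$ and Lemma 2.3(1). ∎

## 9 Conclusions and related work

We have defined the category of categories as a subtype of the universe in HoTT with an interval, and we have proved directed univalence and straightening for it in arbitrary contexts. The development requires no new judgments or rules, so it can be stated in any proof assistant for HoTT with pushouts. We have not formalized it.

### 9.1 Related work

**Universes from a tiny interval.** The construction of universes from a right adjoint to the path functor is due to [LOPS18]. It was adapted to directed type theory in [WL20], and then used to construct the categories of spaces and of categories in [GWB24, GWB26]. We take the gluing type, and the strategy of classifying families over $\mathbb I$ and $\Delta^2$, from these works. The definition of the universe, the notion of point and the proof of Theorem 4.6 replace their modal arguments.

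**Reasoning about the context.** Closed modalities and fracture come from [RSS20]. The operator $\Diamond$ is an explicit substitute, on propositions, for the modality $\sharp$ of simplicial cohesion [MR23]. The based Segal condition was introduced in [PS25]. Bakke, Sterling, Williams and Ye show that it is strictly stronger than the Segal condition [BSWY26]. In particular, our inner types form a proper subclass of the Segal types.

**Other proofs of straightening.** Proofs using quasicategories include [Lur09, CN22]. Martini [Mar22] derives straightening internal to an ∞-topos from the classical theorem. Cavallo, Riehl and Sattler [CRS26] construct the universal left fibration in $s\mathcal E$ by model-categorical means and prove it directed univalent. They list the cocartesian case as future work, and Theorems 5.5 and 7.4 cover that case.

Sattler and Wärn [SW26] give a model-independent construction of directed univalent cocartesian fibrations. They take spaces and categories as primitive, and they assume an analogue of Theorem 4.6 together with descent for left fibrations. Here these notions are defined, and the assumptions concern only the interval.

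### 9.2 Future work

One use of $\flat$ remains outside our four axioms. Lemma 7.3 shows that every closed category lies in $\mathsf{Cat}$ in the intended models. Inside the theory, membership has to be proved for each example. In particular, we have not derived from Axioms 1–4 that $\mathsf{Cat}$ itself belongs to the corresponding subtype of the next universe. By Lemma 7.3, it is sound to postulate these memberships, together with preservation of points by closed functors, and doing so requires no change to the syntax. It would be preferable to derive them from finitely many axioms.

We have also not treated opposite categories, and our axioms carry no computation rules. Both remain to be addressed in the modality-free setting.
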